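# Non Abelian Toda models from a single conserved current

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The construction of affine non abelian Toda models as perturbed WZNW models is shown to be exhaustive. If an indecomposable massive potential admits one nontrivial polynomial conserved current of spin at least three, it comes from a graded affine Lie algebra, and the model is the first negative flow of a hierarchy of constrained KP type. No nondegeneracy of the current is assumed. For compact groups we classify all smooth real potentials with such a current. Besides the homogeneous and symmetric space sine-Gordon models, there are exactly two further series and two exceptional models.

## 1 Introduction

Affine Toda field theories are the basic examples of massive two dimensional models with infinitely many local conservation laws. Their non abelian (NA) versions [2] start from a graded affine algebra $\hat{\mathcal G}=\oplus\,\mathcal G_i$ and constant elements $\epsilon_\pm\in\mathcal G_{\pm1}$. The potential $\mathrm{Tr}(\epsilon_+B\epsilon_-B^{-1})$ is then added to the WZNW action of the zero grade group. In ref. [1], gauged models with $\mathcal G_0=SL(2)^p\otimes U(1)^{r-p}$ were built in this way. They were identified with the first negative flows of the constrained KP (cKP) hierarchies [3], and in one example a conserved density of the hierarchy was shown to be conserved by the relativistic model too.

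All this takes the affine algebra as input, and one may ask whether other potentials would do. For a single scalar field the answer is classical [4]. For exponential systems, Shabat and Yamilov related the existence of a complete set of chiral integrals to Cartan matrices [5]. For non abelian $\mathcal G_0$, ref. [6] started from the Toda form and imposed reality and positivity. It arrived at the homogeneous (HSG) and symmetric space (SSSG) sine-Gordon models.

In this note the potential is arbitrary, and the affine algebra is reconstructed from one conserved current. The current may be degenerate, in the sense that its quadratic part misses some of the massive fields. This happens already for the $t_2$ Hamiltonian of the Yajima-Oikawa hierarchy in [1], where the long wave has no dispersion. Most of the work below is needed to cover such currents. As an application we list all the models with a compact group and a real potential. Four entries of the list are neither HSG nor SSSG models.

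Two ideas are borrowed. The relativistic flow is represented by screening operators, as in Feigin and Frenkel [7]. The Cartan integers are read off from the termination of strings of such operators, in the spirit of [5].

## 2 Construction of the Model

Let $\mathcal G_0$ be a complex reductive Lie algebra with a nondegenerate invariant form $(\ ,\ )$, and let $G_0$ be its simply connected group. Identify a Cartan subalgebra $\mathcal H$ with its dual. We assume that the form is positive definite on a real form $\mathcal H_{\mathbb R}$ containing the roots.

The potential $U(B)$ is any finite sum of matrix elements of irreducible representations with weights in $\mathcal H_{\mathbb R}$. After dropping a constant it reads

$$U(B)=\langle\epsilon_+,B\epsilon_-\rangle,\qquad \epsilon_+\in V,\quad \epsilon_-\in V^*. \tag{2.1}$$

Here $V$ is the span of the left translates of $U$, the vector $\epsilon_+$ is $U$ itself, and $\epsilon_-$ is evaluation at the identity. Thus $V$ has no trivial summand, $\epsilon_+$ generates $V$, and $\epsilon_-$ generates $V^*$.

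For $v\in V$ and $\xi\in V^*$ define $[v,\xi]\in\mathcal G_0$ by $(T,[v,\xi])=\langle Tv,\xi\rangle$ for all $T\in\mathcal G_0$. With $x=\bar z$, $J=\partial_xB\,B^{-1}$ and $w=B\epsilon_-$, the WZNW model perturbed by $U$ has the equations of motion

$$\partial_zJ=[\epsilon_+,w],\qquad \partial_xw=Jw. \tag{2.2}$$

Let $\mathcal G_0^0$ be the subalgebra annihilating both $\epsilon_+$ and $\epsilon_-$.

The model is **massive** if $B=1$ is a vacuum whose only flat directions are those of $\mathcal G_0^0$. Precisely, we require that

- $[\epsilon_+,\epsilon_-]=0$;
- the Hessian $MT=[T\epsilon_+,\epsilon_-]$ has kernel $\mathcal G_0^0$;
- the form is nondegenerate on $\mathcal G_0^0$.

Then $M$ is symmetric and is invertible on $(\mathcal G_0^0)^\perp$. Also, $T\epsilon_+=0$ alone implies $T\in\mathcal G_0^0$.

The model is **indecomposable** if $\mathcal G_0$ is not an orthogonal sum of two nonzero ideals along which $U$ splits into a sum, one term of which may be constant.

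Let $\alpha_i$, $i\in I_0$, be the simple roots of $\mathcal G_0$. Write $V=\oplus_{a\in I_1}V_a$, with $V_a$ irreducible of lowest weight $\alpha_a$. Put $I=I_0\sqcup I_1$ and

$$A_{jl}=\frac{2(\alpha_j,\alpha_l)}{(\alpha_j,\alpha_j)},\qquad j,l\in I. \tag{2.3}$$

For $i\in I_0$ and $l\neq i$, the entry $A_{il}$ is automatically a nonpositive integer. In an indecomposable model the $\alpha_j$ span $\mathcal H$ and do not fall into two mutually orthogonal families. Otherwise the span of a family, together with its root vectors, would be an ideal that splits off.

Let $\mathcal F$ be the algebra of polynomials in the components of $J,J',J'',\dots$, where $J^{(n)}$ has spin $n+1$. An element $P\in\mathcal F$ is a **conserved density** if $\partial_zP=\partial_xQ$, where $Q$ is polynomial in the $J^{(n)}$ with coefficients depending on $B$. The currents $(T,J)$ with $T\in\mathcal G_0^0$ do not depend on $z$. Together with their derivatives they generate a subalgebra $\mathcal F^0$. We call $P$ **trivial** if $P\in\mathcal F^0+\partial_x\mathcal F$.

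**Theorem 1.** *For an indecomposable massive model the following are equivalent.*

*(a) There is a nontrivial conserved density of spin at least 3.*

*(b) There are nontrivial conserved densities of infinitely many spins.*

*(c) There is a graded affine algebra $\hat{\mathcal G}$, without centre and derivation, whose zero grade part with its invariant form is $\mathcal G_0$, and whose grade $\pm1$ parts are $V$ and $V^*$. Thus $U=\mathrm{Tr}(\epsilon_+B\epsilon_-B^{-1})$.*

*In this case $\epsilon_\pm$ are semisimple, and (2.2) is the first negative flow of the hierarchy with Lax operator $\partial_x-\epsilon_+-J$.*

Equation (3.3) below shows that conservation depends only on $V$ and $\epsilon_+$. For the equivalence it therefore suffices that some choice of $\epsilon_-$ makes the model massive.

The theorem also covers the gauged models of [1]. There $J$ is constrained to $(\mathcal G_0^0)^\perp$, and the densities are $\mathcal G_0^0$-invariant. Split $J=J_0+J_\perp$ with $J_0\in\mathcal G_0^0$, and replace $J^{(n)}$ by $(\partial_x-\mathrm{ad}J_0)^nJ_\perp$ in such a density and in its flux. The results are invariant under $B\to k(x)B$, with $k$ in the group of $\mathcal G_0^0$. This is a symmetry of (2.2) which can be used to set $J_0=0$, so the lifted density is conserved. If the lift is trivial, the original density is a total derivative.

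## 3 Conserved Currents and Equations of Motion

Write $\epsilon=\epsilon_+$. For a $\mathcal G_0$-module $R$, let $\nabla=\partial_x-J$ act on $R\otimes\mathcal F$. For $R=V$ we have $\partial_x\langle f,w\rangle=\langle\nabla f,w\rangle$.

We shall often use that **$\nabla$ is injective in positive spin**. Indeed, if $\nabla f=0$, the terms of lowest polynomial degree in $f$ are killed by $\partial_x$ and so are constant. The same holds when $J$ is restricted to a subspace.

By (2.2), $\partial_zf=\langle Sf,w\rangle$, where $S:\mathcal F\to V\otimes\mathcal F$ is the derivation determined by

$$S(T,J)=T\epsilon,\qquad S\partial_x=\nabla S. \tag{3.1}$$

It lowers the spin by one. We write $S_\xi f=\langle Sf,\xi\rangle$. On $R\otimes\mathcal F$ we let $S$ act on the coefficients and place the new factor $V$ first. With $C=\sum T_\mu\otimes T^\mu$ in dual bases of $\mathcal G_0$, (3.1) gives

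$$\nabla Sf=S\nabla f+C(\epsilon\otimes f). \tag{3.2}$$

From now on $P$ is a conserved density of spin $N+1\ge3$, and $X=\delta P/\delta J\in\mathcal G_0\otimes\mathcal F$. The flux $Q$ may be taken of spin $N-1>0$. The functions $\langle v,w\rangle$ of $B$ form a copy of $V$, and modulo this copy $Q$ is killed by $\nabla$. Hence $Q$ is linear in $w$, and conservation means that $SP\in\mathrm{Im}\,\nabla$. Integration by parts gives $SP\equiv X\epsilon$ modulo $\mathrm{Im}\,\nabla$. So conservation is equivalent to

$$\nabla Y=-X\epsilon \tag{3.3}$$

for a unique $Y\in V\otimes\mathcal F$ of spin $N-1$.

### 3.1 The action of $S$ on $X$ and $Y$

For every curve $B(x)$ we have $(X,[\epsilon,w])=-\partial_x\langle Y,w\rangle$. Vary this identity by $\delta B=\phi B$, with $\phi(x)$ compactly supported, so that $\delta J=\nabla\phi$ and $\delta w=\phi w$. The linearization of a variational derivative is self-adjoint. After integration we therefore find

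$$0=\int(\nabla\phi,\partial_zX)+\int\langle X\epsilon,\phi w\rangle=-\int\big(\phi,\nabla(\partial_zX-[Y,w])\big).$$

By injectivity of $\nabla$,

$$\partial_zX=[Y,w],\qquad\text{that is,}\qquad S(T,X)=TY. \tag{3.4}$$

Put $W=SY$. From (3.2)–(3.4),

$$\nabla W=C(\epsilon\otimes Y-Y\otimes\epsilon). \tag{3.5}$$

The tensor $W$ is antisymmetric. For $N\ge3$ this follows from (3.5) and injectivity. For $N=2$ we have $X=\Omega J'+O(J^2)$ with $\Omega$ antisymmetric. Then $Y=-(\Omega J)\epsilon$, and $W=-\sum T_\mu\epsilon\otimes(\Omega T^\mu)\epsilon$ is again antisymmetric.

### 3.2 Consequences of the mass gap

**Lemma 1.** *The kernel of $S$ is $\mathcal F^0$. Moreover, $Y$ vanishes when $J$ takes values in $\mathcal G_0^0$.*

*Proof.* Let $Sf=0$, and let $f_d$ be the part of $f$ of lowest polynomial degree. The part of $S_\xi$ that lowers the degree is the derivative with respect to the undifferentiated $J$ in the direction $[\epsilon,\xi]$. These directions span $(\mathcal G_0^0)^\perp$. For $\xi=\epsilon_-$ this part vanishes, and the degree preserving part is the derivation $J\mapsto0$, $J^{(n)}\mapsto-MJ^{(n-1)}$.

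All these operators kill $f_d$. Since $M$ is invertible on $(\mathcal G_0^0)^\perp$, their commutators give the derivatives with respect to every $J^{(n)}$ in the directions $(\mathcal G_0^0)^\perp$. Hence $f_d\in\mathcal F^0$. Subtract it and repeat.

If $J$ takes values in $\mathcal G_0^0$, we may take $w=\epsilon_-$. Then $\partial_zJ=0$ for all $x$, and (3.4) gives $[Y,\epsilon_-]=0$. Applying $\nabla$ gives $MX=0$. Therefore $X\epsilon=0$ and $\nabla Y=0$, so $Y=0$. ∎

**Lemma 2.** *If $hY=Y$ for some $h\in\mathcal G_0$, then $P$ is trivial.*

*Proof.* Since $\int(J',X)=0$, we have $(J,X')=\partial_xQ_0$ for some $Q_0$ of spin $N+1$. For compactly supported $J$,

$$\int Q_0=\int\big((xJ)',X\big)=N\int P,$$

because $(xJ)'$ generates the dilation $J(x)\to cJ(cx)$. So $Q_0-NP$ is a total derivative. Next, (3.1), (3.3) and (3.4) give

$$S(J,X')=X'\epsilon+J\nabla Y=\nabla(X\epsilon)=-\nabla^2Y,\qquad S(h,X'')=\nabla^2(hY).$$

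Thus $\nabla S\big(Q_0+(h,X')\big)=0$. By injectivity and Lemma 1, $Q_0+(h,X')\in\mathcal F^0$. ∎

## 4 The Serre Relations

We now prove that (a) implies (c). Call a pair $(a,j)$, with $a\in I_1$ and $j\neq a$, **defective** if $A_{aj}$ is not a nonpositive integer. The aim is to show that the component $Y_a\in V_a\otimes\mathcal F$ then vanishes, and that so does $Y_j$ if $j\in I_1$.

Let $f_a\in V_a^*$ be a highest weight vector; its weight is $-\alpha_a$. For $v\in V\otimes\mathcal F$ and $u\in V^*$, write $v_u(g)=\langle v,gu\rangle$. This is an $\mathcal F$-valued holomorphic function on $G_0$, and such functions form a ring without zero divisors. Since $\epsilon$ generates $V$, we have $\epsilon_u\not\equiv0$ for $u\neq0$.

### 4.1 Termination of strings

Fix a defective pair $(a,j)$ and put $u=f_a$. Define

$$\begin{array}{llll}
j\in I_1:&\tilde u=f_j,&\tau_1=u\otimes\tilde u,&\nu=0,\\
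j\in I_0:&\tilde u=E_{-\alpha_j}f_a,&\tau_1=u\otimes\tilde u-\tilde u\otimes u,&\nu=1.
\end{array}$$

In both cases $u$ and $\tilde u$ are linearly independent. The tensor $\tau_k=u^{\otimes(k-1)}\otimes\tau_1$ is a highest weight vector of weight $-\beta_k$, where $\beta_k=\alpha_j+(k+\nu)\alpha_a$. Set

$$c_k=\tfrac12(k+\nu)(\alpha_a,\alpha_a)\,(A_{aj}+k+\nu-1),\qquad k\ge1.$$

Because the pair is defective, no $c_k$ vanishes. Note that $c_{k+1}=c_k+(\alpha_a,\beta_k)$. The Casimir operator has eigenvalue $(\Lambda,\Lambda)+\sum_{\alpha>0}(\Lambda,\alpha)$ on a module of highest weight $\Lambda$, and this gives

$$C\tau_1=c_1\tau_1,\qquad C(u\otimes\tau_k)=(\alpha_a,\beta_k)\,u\otimes\tau_k.$$

Now consider the functions of $g\in G_0$

$$\Phi_0=\langle\epsilon\otimes Y-Y\otimes\epsilon,g\tau_1\rangle,\qquad \Phi_k=\langle S^kY,g\tau_k\rangle,\qquad \Psi_k=\langle\nabla S^kY,g\tau_k\rangle.$$

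By definition $S_{gu}\Phi_k=\Phi_{k+1}$ for $k\ge1$. The antisymmetry of $W$ gives $S_{gu}\Phi_0=\epsilon_u\Phi_1$. Equation (3.2) gives

$$\Psi_{k+1}=S_{gu}\Psi_k+(\alpha_a,\beta_k)\,\epsilon_u\Phi_k.$$

Starting from (3.5), we obtain by induction

$$\Psi_1=c_1\Phi_0,\qquad \Psi_k=c_k\,\epsilon_u\,\Phi_{k-1}\quad(k\ge2). \tag{4.1}$$

Suppose that $\Phi_k\equiv0$. Then $S^kY$ annihilates the submodule generated by $\tau_k$, and so does $\nabla S^kY$. Hence $\Psi_k\equiv0$, and (4.1) gives $\Phi_{k-1}\equiv0$. Since $S^NY=0$ by spin counting, we can descend all the way to $\Phi_0\equiv0$. This says that

$$Y_u=\rho\,\epsilon_u,\qquad Y_{\tilde u}=\rho\,\epsilon_{\tilde u}, \tag{4.2}$$

for a meromorphic $\mathcal F$-valued function $\rho$ on $G_0$.

### 4.2 Absence of poles

**Lemma 3.** *The function $\rho$ does not depend on $g$. Hence $Y_a=\rho\,\epsilon_a$, and also $Y_j=\rho\,\epsilon_j$ if $j\in I_1$.*

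*Proof.* The tensor $\epsilon\otimes Y-Y\otimes\epsilon$ annihilates the submodule generated by $u\otimes\tilde u$, and so does its image under $\nabla$. Using $\nabla\epsilon=-J\epsilon$, (3.3) and (4.2), we find

$$(X,m)=\rho\,(J,m),\qquad m(g)=\epsilon_{\tilde u}\,[\epsilon,gu]-\epsilon_u\,[\epsilon,g\tilde u]. \tag{4.3}$$

The function $m$ is not identically zero. Otherwise all left derivatives of $\epsilon_{\tilde u}/\epsilon_u$ would vanish, and $\tilde u$ would be proportional to $u$.

Along any irreducible hypersurface of $G_0$, the function $(J,m)$ vanishes to exactly the same order as $m$, because the components of $J$ are independent variables. The function $(X,m)$ vanishes at least to that order. So $\rho$ has no poles.

Finally, $\rho=Y_u/\epsilon_u$ is invariant under right multiplication by the Borel subgroup. It is thus a holomorphic function on the flag variety, and hence constant. The last assertion follows because the translates of $f_a$ span $V_a^*$. ∎

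### 4.3 Vanishing of $\rho$

**Lemma 4.** *We have $\rho=0$.*

*Proof.* It suffices to show that $\eta=S\rho$ vanishes. Indeed, by Lemma 1, $\rho$ then lies in $\mathcal F^0$ and vanishes for $J$ in $\mathcal G_0^0$, so it is zero.

Let $I_\rho=\{b\in I_1: Y_b=\rho\,\epsilon_b\}$. For $b\in I_\rho$ the component of $W$ in $V\otimes V_b$ is $\eta\otimes\epsilon_b$. Antisymmetry of $W$ on $V_b\otimes V_b$ gives $\eta_b=0$.

Now let $c\in I_1\setminus I_\rho$, and suppose that $\eta_c\ne0$. For all $b\in I_\rho$ we have $(\alpha_b,\alpha_c)\le0$. Otherwise $(b,c)$ would be defective, and Lemma 3 would put $c$ in $I_\rho$. With $Z=Y_c-\rho\,\epsilon_c$, equation (3.5) gives

$$\nabla(\eta_c\otimes\epsilon_b)=-C(Z\otimes\epsilon_b),\qquad b\in I_\rho. \tag{4.4}$$

We derive a contradiction in two cases.

*Case 1: every $V_b$ with $b\in I_\rho$ is one dimensional.* Then $j\in I_1$, and the weights $\alpha_a,\alpha_j$ are central. They are distinct because $\epsilon$ generates $V$. For $b=a,j$, equation (4.4) reads

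$$\nabla\eta_c-(\alpha_b,J)\,\eta_c=-(\alpha_b,\alpha_c)\,Z.$$

If $(\alpha_a,\alpha_c)=(\alpha_j,\alpha_c)$, subtracting the two equations gives $\eta_c=0$. Otherwise, eliminating $Z$ gives $\nabla\eta_c=(\ell,J)\eta_c$, where $\ell$ is a multiple of $(\alpha_j,\alpha_c)\alpha_a-(\alpha_a,\alpha_c)\alpha_j$. In particular $(\ell,\alpha_c)=0$. The terms of lowest degree show that $\eta_c$ is constant, so it spans a submodule of weight $-\ell$. Then $\alpha_c=-\ell$ and $(\alpha_c,\alpha_c)=0$, which is impossible.

*Case 2: $\dim V_b>1$ for some $b\in I_\rho$.* Choose $i\in I_0$ with $p=-A_{ib}>0$, and put $q=-A_{ic}\ge0$. The operator $C$ acts on the two tensors

$$f_c\otimes f_b,\qquad p\,E_{-\alpha_i}f_c\otimes f_b-q\,f_c\otimes E_{-\alpha_i}f_b$$

by the respective eigenvalues

$$\kappa_0=(\alpha_b,\alpha_c)\le0,\qquad \kappa_1=\kappa_0-\tfrac12(p+q)(\alpha_i,\alpha_i)<\kappa_0.$$

Put $F=\epsilon_{f_b}$, $H=\eta_{f_c}$ and $G=Z_{f_c}$. Let $\delta$ denote differentiation along the curves $s\mapsto g\exp(sE_{-\alpha_i})$. On functions of $g$, the operator $\nabla$ acts as $\partial_x$ plus the left derivative along $J$. Pairing (4.4) with the translates of the two tensors gives

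$$\nabla(HF)=-\kappa_0\,GF, \tag{4.5}$$

$$\nabla(pF\,\delta H-qH\,\delta F)=-\kappa_1\,(pF\,\delta G-qG\,\delta F). \tag{4.6}$$

On a generic curve, $F$ is a polynomial in $s$ of degree $p$, and $H$ is a nonzero polynomial of degree at most $q$. Such a curve meets the zero set of $F$ transversally, at generic points of its components.

At one such point let $y=0$ be a local equation of the component. Write $F=y^nF_0$ and $H=y^kH_0$, where $n\ge1$ and $k\ge0$ are the exact orders. There $\delta y\ne0$, and $\nabla y$ is a nonzero linear form in $J$.

The left side of (4.5) has order exactly $n+k-1$. Hence $\kappa_0<0$, $k\ge1$ and $G=y^{k-1}G_0$, with

$$G_0=-(n+k)(\nabla y)H_0/\kappa_0\qquad\text{at }y=0.$$

Comparing the coefficients of $y^{n+k-2}$ in (4.6) now gives

$$(n+k-1)\,\Delta=\frac{\kappa_1}{\kappa_0}\,(n+k)(\Delta-p),\qquad \Delta=pk-qn.$$

Since $\kappa_1/\kappa_0>1$, this is impossible for $\Delta\le0$. So $pk>qn$ at every zero of $F$ on the curve. Summing over these zeros and using $\sum n=p$, we get $\sum k>q$. This exceeds the degree of $H$. ∎

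### 4.4 The Cartan matrix

Let $P$ be nontrivial, and put $I_Y=I_0\cup\{c\in I_1:Y_c\ne0\}$. By Lemmas 3 and 4, no $c\in I_Y\cap I_1$ belongs to a defective pair. Consequently

$$(\alpha_j,\alpha_l)\le0\qquad\text{for all }j\in I_Y,\ l\in I,\ l\ne j. \tag{4.7}$$

Suppose that the $\alpha_j$, $j\in I_Y$, were linearly independent. We could then choose $h\in\mathcal H$ with $\alpha_i(h)=0$ on $I_0$ and $\alpha_c(h)=1$ on the rest of $I_Y$. This $h$ is central and $hY=Y$, contradicting Lemma 2.

So there is a linear relation. Write it as an equality of two sums with positive coefficients and disjoint supports. By (4.7) their scalar product is nonpositive, so both sums vanish. Thus

$$\sum_{j\in L}n_j\alpha_j=0,\qquad n_j>0,$$

for some nonempty $L\subset I_Y$. Pairing with $\alpha_l$ for $l\notin L$ and using (4.7), we see that $L$ is orthogonal to its complement. Indecomposability forces $L=I$.

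Therefore no pair is defective. The matrix $A$ is an indecomposable generalized Cartan matrix with a positive null vector, so it is of affine type ([8], Theorem 4.3).

Let $\hat{\mathcal G}$ be the derived Kac-Moody algebra of $A$ modulo its centre. Give its Chevalley generators grade $0$ on $I_0$ and grade $\pm1$ on $I_1$. Normalize its form so that the simple roots have Gram matrix $(\alpha_j,\alpha_l)$. Since the $\alpha_j$ span $\mathcal H$, the zero grade part is isometric to $\mathcal G_0$. The grade one part is the sum of the irreducible modules with lowest weights $\alpha_a$, which is $V$. This proves (c).

## 5 Multi-time Evolution Equations

Assume now (c). By [8], Theorem 8.5, $\hat{\mathcal G}$ is the loop algebra, in a variable $\lambda$, of a simple Lie algebra graded by an automorphism of some order $m$.

We first show that $\epsilon_+$ is semisimple. Let $\epsilon_+=\epsilon_s+\epsilon_n$ be its Jordan decomposition. Both parts have grade one and commute with $\epsilon_-$. The graded Jacobson-Morozov theorem [10], applied in the centralizer of $\epsilon_s$, gives $h\in\mathcal G_0$ with $[h,\epsilon_+]=\epsilon_n$. Then $Mh=[\epsilon_n,\epsilon_-]=0$. So $h\in\mathcal G_0^0$ and $\epsilon_n=0$. The same argument applies to $\epsilon_-$.

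We can now use the Drinfeld-Sokolov construction [9], in the following form. Let $\zeta\neq0$ be an element of grade $N$ in the centre of $\ker\mathrm{ad}\,\epsilon_+$. Then there are a $\mathcal G_0^0$-invariant density $P_\zeta$ of spin $N+1$, and elements $D^{(k)}\in\mathcal G_k\otimes\mathcal F$ of spin $N-k$, such that

$$D^{(N)}=\zeta,\qquad \nabla D^{(k)}=[\epsilon_+,D^{(k-1)}],\qquad D^{(0)}=\frac{\delta P_\zeta}{\delta J}. \tag{5.1}$$

The equations $\partial_{t_N}J=\nabla D^{(0)}$ are the positive flows of the hierarchy. They include the cKP flows of [1]. Equation (2.2) is the zero curvature condition $[\partial_z+w,\ \partial_x-\epsilon_+-J]=0$, which is the flow $t_{-1}$.

For $k=1$, (5.1) is exactly (3.3) with $Y=D^{(1)}$. So $P_\zeta$ is conserved.

Let $N\ge2$, and suppose that $P_\zeta$ became a total derivative on restricting $J$ to $(\mathcal G_0^0)^\perp$. For such $J$ we would have $D^{(0)}\in\mathcal G_0^0\otimes\mathcal F$. Injectivity of $\nabla$ would then give $D^{(1)}=\dots=D^{(N-1)}=0$, and finally $[J,\zeta]=0$. Since $\zeta$ also commutes with $\mathcal G_0^0$ and $\epsilon_+$, it would commute with $\mathcal G_0$ and $V$. It would thus commute with all of $\hat{\mathcal G}_{\ge0}$, which forces $\zeta=0$.

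Hence $P_\zeta$ is nontrivial, in both the gauged and the ungauged model. Taking $\zeta=\lambda^{km}\epsilon_+$ for $k=1,2,\dots$ proves (b). Since (b) implies (a), Theorem 1 is proved.

### 5.1 The Lund-Regge kinetic term

Consider the gauged $SL(2)/U(1)$ model

$$\mathcal L=\frac{\partial\chi\,\bar\partial\psi}{1+\psi\chi}-U(\psi\chi),$$

where $U$ is any nonconstant polynomial. Expand $U$ in Legendre polynomials of $1+2\psi\chi$. The term of degree $s$ is the matrix element between the zero weight vectors of the spin $s$ representation. Taking for $\epsilon_-$ the Hermitian conjugate of $\epsilon_+$ makes the model massive, so Theorem 1 applies.

Two different nonzero spins would give $A_{ab}>0$. A single spin gives $A_{ai}=-2/s$. A higher conserved current therefore exists only when $U$ is, up to additive and multiplicative constants, $\psi\chi$ or $\psi\chi(1+\psi\chi)$. These are the Lund-Regge model and Getmanov's model [11], of types $A_1^{(1)}$ and $A_2^{(2)}$.

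### 5.2 The $SL(2)\otimes U(1)$ model

Normalize the root by $(\alpha,\alpha)=2$ and the central generator to unit length. For real $\beta\neq0$ take the massive potential

$$U=e^{\beta\varphi}B_{11}+e^{-\beta\varphi}B_{22}.$$

The two components $V_\pm$ give

$$A_{\pm,i}=-\frac{4}{1+2\beta^2},\qquad A_{+-}=\frac{2(1-2\beta^2)}{1+2\beta^2}.$$

Both are nonpositive integers only for $\beta^2=3/2$ and $\beta^2=1/2$. The first value gives the $A_2^{(1)}$ model of [1], which is the negative flow of the Yajima-Oikawa hierarchy. The second gives a model of type $D_3^{(2)}$.

## 6 Compact Models

Let $G$ be a compact connected group with a bi-invariant metric, and let $U$ be any smooth real function on $G$. The equation of motion is

$$(T,\partial_zJ)=-\frac{d}{dt}U(e^{tT}B)\Big|_{t=0}.$$

Here $\mathcal G_0$ is the complexified Lie algebra and the form is minus the metric. We take $\mathcal G_0^0$ to be the algebra of left translations preserving $U$. No condition on a vacuum is imposed.

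**Theorem 2.** *Let $U$ be indecomposable. There is a nontrivial conserved density of spin at least 3 if and only if $U=\langle\epsilon_+,B\epsilon_-\rangle+\mathrm{const}$, with nonzero real vectors $\epsilon_\pm$ in one of the following representations:*

*(i) the adjoint representation of a simple group (HSG);*

*(ii) the isotropy representation of a symmetric space $K/G$, with $K$ compact and simple and the metric induced from $K$ (SSSG);*

*(iii) one of the representations in the table below.*

*Groups are taken up to local isomorphism, and metrics up to scale.*

| $G$ | Representation | Metric | Affine type | $m$ |
|---|---|---|---|---|
| $U(n)$, $n\ge2$ | $\mathbb C^n$ | trace form of $\mathbb C^n$ | $D_{n+1}^{(2)}$ | 4 |
| $Sp(n)\times U(1)$, $n\ge2$ | $\mathbb H^n$ | induced from $Sp(n+1)\supset Sp(n)\times Sp(1)$ | $A_{2n+1}^{(2)}$ | 4 |
| $G_2$ | $\mathbb R^7$ | unique | $D_4^{(3)}$ | 3 |
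| $SU(2)\times SU(2)$ | $\mathbb H$ | levels in the ratio $1:3$ | $D_4^{(3)}$ | 6 |

### 6.1 Reduction to Theorem 1

Let $U_\Sigma$ be the Peter-Weyl projection of $U$ onto a finite set $\Sigma$ of nontrivial irreducible representations, closed under conjugation. The projection commutes with left derivatives. A density conserved for $U$ is therefore conserved for $U_\Sigma$.

For large $\Sigma$, the function $U_\Sigma$ has the same left symmetries as $U$. It is also indecomposable. Indeed, finitely many of the $\alpha_j$ already form a connected spanning family, and any further nonzero weight is linked to that family.

The module $V$ of $U_\Sigma$ is closed under complex conjugation. Replace $\epsilon_-$ by the functional $v\mapsto\int_G U_\Sigma\,v$. Then

$$\langle T\epsilon_+,\epsilon_-\rangle=\int U_\Sigma\,TU_\Sigma=0,\qquad (T_1,MT_2)=-\int(T_1U_\Sigma)(T_2U_\Sigma).$$

So the model becomes massive, and Theorem 1 applies. An affine diagram has $\mathrm{rank}\,G+1$ nodes, which bounds the number of components of $V$ independently of $\Sigma$. Hence $U=U_\Sigma+\mathrm{const}$ for large $\Sigma$.

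Conversely, suppose that the grade one part of an affine algebra is the complexification of a real irreducible representation. Any nonzero real $\epsilon_+$ generates it, and the same choice of $\epsilon_-$ shows that Theorem 1(b) holds. It remains to find the affine diagrams and subsets $I_1$ for which $V$ has a real form.

### 6.2 Real representations of grade one

Let the diagram be of type $X_l^{(r)}$, with coprime labels $n_j>0$ satisfying $\sum n_j\alpha_j=0$. Then $m=r\sum_{a\in I_1}n_a$ ([8], Theorem 8.6). The values $m=1$ and $m=2$ give (i) and (ii). So assume $m\ge3$.

*Several nodes.* Let $|I_1|\ge2$. The restrictions of the $\alpha_a$ to the centre of $\mathcal G_0$ satisfy exactly one linear relation, and it involves all of them. Self-duality of $V$ makes two of these restrictions opposite. Hence $I_1=\{a,b\}$ and $V_b=V_a^*$.

Let $w_0$ be the longest element of the Weyl group of $\mathcal G_0$. Then $-w_0$ is an automorphism of the affine diagram. It exchanges $a$ and $b$, and it preserves each component of $I_0$. If the diagram is a tree, $a$ and $b$ must be end nodes, since a branch at $a$ not containing $b$ would be a component of $I_0$ that is moved.

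In the untwisted diagrams, the nodes of a cycle have label one, and so do end nodes exchanged by an automorphism. These cases give $m=2$. The only twisted diagrams with a nontrivial automorphism are $D_{n+1}^{(2)}$ and $A_{2n+1}^{(2)}$. They give the first two rows of the table.

*One node.* Let $I_1=\{a\}$. The order of $\alpha_a$ modulo the root lattice of $\mathcal G_0$ is $n_a$. Self-duality requires $-\alpha_a$ to be a weight of $V$, so $n_a\le2$. With $m\ge3$, this leaves the nodes of label two for $r=2$ and the three nodes of $D_4^{(3)}$. The diagrams in [8], Chapter 4, give the following.

| Diagram | $\mathcal G_0$ | $V$ | Type of $V$ |
|---|---|---|---|
| $A_l^{(2)}$ | $so(d)\oplus sp(2k)$, $k\ge1$ | $d\otimes2k$ | symplectic |
| $E_6^{(2)}$ | $A_1\oplus B_3$ | $2\otimes8$ | symplectic |
| $E_6^{(2)}$ | $A_3\oplus A_1$ | $10\otimes2$ | not self-dual |
| $D_4^{(3)}$ | $A_2$ | $10$ | not self-dual |
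| $D_4^{(3)}$ | $G_2$ | $7$ | orthogonal |
| $D_4^{(3)}$ | $A_1\oplus A_1$ | $2\otimes2$ | orthogonal |

Only the last two have real forms. In the last one, the squared lengths of the roots of the two factors are in the ratio $3:1$. This proves Theorem 2.

### 6.3 The additional models

In case (iii) the group is transitive on the unit sphere of the representation. After a translation of $B$, the potential is therefore a multiple of $\langle e,Be\rangle$ for a unit vector $e$. Gauging the stabilizer of $e$ gives real massive perturbations of the cosets

$$\frac{U(n)}{U(n-1)},\qquad \frac{Sp(n)\times U(1)}{Sp(n-1)\times U(1)},\qquad \frac{G_2}{SU(3)},\qquad \frac{SU(2)_k\times SU(2)_{3k}}{SU(2)_{4k}}.$$

The group, its metric and the representation determine the matrix $A$ and the subset $I_1$, and hence $m$. So none of these models is of type (i) or (ii). As complex equations they belong to the Leznov-Saveliev class [2], but they lie outside the two real series of [6]. The smallest, $U(2)/U(1)$, is the compact form of the case $\beta^2=1/2$ of subsection 5.2.

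## 7 Concluding Remarks

The relation between NA Toda models and cKP type hierarchies found in [1] is forced by the existence of a single higher conserved current. The element $Y$ attached to the current plays the role of the grade one component of a Lax matrix. The Serre relations of the affine algebra express the fact that repeated screening of $Y$ must terminate.

Some condition such as the mass gap is necessary. For $U=(B_{11})^k$ on $SL(2)$ there is an $h$ with $h\epsilon_+=\epsilon_+$. Then $\frac12(J,J)+(h,J')$ is chiral and its square is conserved for every $k$, although $A_{ai}=-4/k$ is in general not an integer.

Our results are classical, and they concern densities polynomial in $J$ and its derivatives. Forms that are indefinite on $\mathcal H_{\mathbb R}$ are not covered. It would be interesting to determine the soliton spectra and the quantum S-matrices of the models of subsection 6.3.
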